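\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbf L}
\newcommand{\bff}{\mathbf f}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\tT}{\tilde{\mathcal T}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Coefficients in the asymptotics of solutions\\
of nonlocal elliptic problems: a short proof}
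\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an elliptic equation of order $2m$ in a plane domain, with
nonlocal conditions whose support reaches the boundary. P.~Gurevich
expressed the coefficients in the asymptotics of a solution through the
right-hand side. We give a short proof of this theorem. All singular
points are described by one triangular operator pencil, and the formula
follows from one identity by continuity. The asymptotics for the adjoint
problem, on which the original proof rests, becomes a corollary.
\end{abstract}

\begin{center}\bf Contents\end{center}

\ref{s1}. Introduction \hfill\pageref{s1}

\ref{s2}. Statement of the problem and the model operator \hfill\pageref{s2}

\ref{s3}. Asymptotics of solutions \hfill\pageref{s3}

\ref{s4}. Range and index of the nonlocal operator \hfill\pageref{s4}

\ref{s5}. Singular solutions of the adjoint problem \hfill\pageref{s5}

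\ref{s6}. Calculation of the coefficients \hfill\pageref{s6}

\ref{s7}. Example \hfill\pageref{s7}

References \hfill\pageref{refs}

\section{Introduction}\label{s1}

{\bf I.} A nonlocal boundary condition relates the values of a function
on the boundary to its values elsewhere. T.~Carleman~\cite{Car} studied
such conditions for maps of the boundary onto itself. A.V.~Bitsadze and
A.A.~Samarskii~\cite{BS} considered maps that carry part of the boundary
into the domain. If the image comes back to the boundary, solutions may
have power singularities even for smooth data. A.L.~Skubachevskii
\cite{Sk86,Sk90,Sk91} proved that these problems are Fredholm in the
weighted spaces of V.A.~Kondrat'ev~\cite{Kon} and found the form of the
singular terms. For later developments see~\cite{GurBook,Sk10}.

For local problems, the coefficients of the singular terms were found by
V.G.~Maz'ya and B.A.~Plamenevskii~\cite{MP} (see also~\cite{NP}). Each is
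obtained by pairing the right-hand side with a singular solution of the
adjoint problem. P.~Gurevich proved the nonlocal counterpart, first in
angles~\cite{GurAngle} and then in bounded domains
\cite[Section~6]{Gur}. In a bounded domain a corner may be mapped to an
interior point. A singularity at that point then produces one at the
corner, and a coupling matrix $A_{12}$ enters the formula.

\medskip
{\bf II.} Our aim is a simpler proof of the last result, which is
Theorem~\ref{tMain} below. The proof in~\cite{Gur}, the only one we know,
starts from the theorems of~\cite{GurAngle} and has four stages. It
expands a solution at the interior point and then at the corner. It
counts the solutions of the adjoint problem. It expands them, in the
reverse order, by means of an auxiliary operator. Finally, it shrinks the
cut-off functions and passes to a limit term by term.

We treat the corners and the interior points as a single cone, so that
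the coupling is an off-diagonal entry of one pencil. The given operator
$\bL$ and the model operator $\cL$ are related by
$$
 \cL J=\Pi\bL+R,
$$
where $J$ and $\Pi$ are cut-offs and $R$ gains one power of the distance
to the singular points. We pair this identity with a power solution of
the adjoint model problem. The left side gives the coefficients, and the
term with $R$ is continuous on the whole space of solutions. Density then
proves the formula, and the closed range theorem supplies the adjoint
solutions that occur in it. This replaces the last three stages. The
matrix $A_{12}$ turns out to be a residue.

The proof of Theorem~\ref{tMain} quotes no result on nonlocal problems.
Besides standard Fourier and functional analysis, it uses the classical
local elliptic estimates and the theory of Jordan chains. It allows any
number of eigenvalues at all the singular points. This matters, as
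Remark~\ref{rVoid} shows.

Several ideas are borrowed. The Mellin argument of Section~\ref{s3} is
Kondrat'ev's. Seeking an adjoint solution as a cut-off power solution
plus a correction is the method of Maz'ya and Plamenevskii.
Skubachevskii combined the boundary points of an orbit into one system,
and Lemmas~\ref{lLocal}, \ref{lPencil} and~\ref{lRange} are versions of
his results; we derive the second by a device of S.~Agmon~\cite{Ag}.
Polar parts and their residue pairing are used for cone operators by
J.~Gil and G.~Mendoza~\cite{GM}. What we add is the inclusion of the
interior points in the system, and the use of the identity above in place
of an analysis of the adjoint problem.

\medskip
{\bf III.} Section~\ref{s2} introduces the problem and its model.
Section~\ref{s3} gives the form of the asymptotics, and Section~\ref{s4}
shows that the range of $\bL$ is closed. The central argument is in
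Section~\ref{s5}. The coefficients are found in Section~\ref{s6}, and
Section~\ref{s7} contains an example. Along the way we recover the index
formula and the adjoint asymptotics of~\cite{Gur} (Theorems~\ref{tIndex}
and~\ref{tAdj}); the main theorem does not depend on them.

\section{Statement of the problem and the model operator}\label{s2}

{\bf I.} The setting is that of~\cite{Gur}. The boundary of a bounded
domain $G\subset\mathbb R^2$ consists of two disjoint open $C^\infty$
curves $\Upsilon_1,\Upsilon_2$ and their common endpoints $g_1,h_1$, the
\emph{corners}. Near each corner $G$ is an angle. Let $P$,
$B_{\sigma\mu}$, $T_{\sigma\mu}$ ($\sigma=1,2$; $\mu=1,\dots,m$) be
differential operators with complex coefficients in
$C^\infty(\mathbb R^2)$, of orders $2m$, $m_{\sigma\mu}$,
$m_{\sigma\mu}$, where $m_{\sigma\mu}\le 2m-1$. Let $\Omega_\sigma$ be a
diffeomorphism defined near $\bar\Upsilon_\sigma$, with
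$\Omega_\sigma(\Upsilon_\sigma)\subset G$ and
$$
 \Omega_1(g_1)=g_2\in G,\quad \Omega_2(g_1)=g_1,\quad
 \Omega_1(h_1)=h_1,\quad \Omega_2(h_1)=h_2\in G .
$$
Put $\cK=\{g_1,h_1,g_2,h_2\}$. Two conditions are assumed throughout.

\begin{condition}
Near each corner, $\Omega_\sigma$ is a composition of a rotation, a
homothety and a translation. The curves $\Omega_\sigma(\Upsilon_\sigma)$
are not tangent to $\partial G$ at the corners. Moreover,
$g_2\notin\overline{\Omega_2(\Upsilon_2)}$ and
$h_2\notin\overline{\Omega_1(\Upsilon_1)}$.
\end{condition}

\begin{condition}
The operator $P$ is properly elliptic in $\bar G$, and the system
$\{B_{\sigma\mu}\}_{\mu=1}^m$ covers $P$ on $\bar\Upsilon_\sigma$.
\end{condition}

In particular, $\Omega_\sigma(\Upsilon_\sigma)\subset G\setminus\cK$. We
study the problem
\begin{equation}\label{eProblem}
 \bL u:=\bigl\{Pu,\
 \bigl(B_{\sigma\mu}u+(T_{\sigma\mu}u)\circ\Omega_\sigma\bigr)
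 \big|_{\Upsilon_\sigma}\bigr\}=\bff,\qquad \bff=\{f,f_{\sigma\mu}\}.
\end{equation}
Let $\rho=\operatorname{dist}(\cdot,\cK)$. The space $H^k_b(G)$ is the
completion of $C_0^\infty(\bar G\setminus\cK)$ in the norm
$$
 \Bigl(\sum_{|\alpha|\le k}\int_G\rho^{2(b-k+|\alpha|)}|D^\alpha u|^2dy
 \Bigr)^{1/2},
$$
and $H_b^{k-1/2}(\Upsilon_\sigma)$ is its space of traces. Fix an integer
$l\ge0$ and put
$$
 E_b=H_b^{l+2m}(G),\qquad
 F_b=H_b^l(G)\times\prod_{\sigma,\mu}
 H_b^{l+2m-m_{\sigma\mu}-1/2}(\Upsilon_\sigma).
$$
Then $\bL$ defines bounded operators $\bL_b:E_b\to F_b$.

Fix $a,a_1$ with $0<a-a_1\le1$. The embeddings $E_{a_1}\subset E_a$ and
$F_{a_1}\subset F_a$ are dense, so $F_a^*\subset F_{a_1}^*$. We write
$\bL^*$ for the adjoint of $\bL_{a_1}$. All dualities
$\langle\cdot,\cdot\rangle$ are linear in the first argument and
antilinear in the second.

\medskip
{\bf II.} To a corner attach the angle that coincides with $G$ near it.
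To each of $g_2,h_2$ attach the plane punctured at that point. Let $K$ be
the disjoint union of these four cones, with polar coordinates
$(\omega,r)$ on each, and put $\tau=\ln r$. Then $K=I\times\mathbb R$,
where $I=I_1\sqcup I_2$, the set $I_1$ consists of two arcs, and $I_2$ of
two circles.

Each of the four arms $\gamma$ of $K$ prolongs an end of a curve
$\Upsilon_\sigma$. We extend $\Omega_\sigma$ to $\gamma$ as a similarity.
It maps $\gamma$ onto a ray in the interior of $K$ and multiplies $r$ by
a constant $\beta=\beta_\gamma>0$. On each cone, a superscript $0$
denotes the principal part of an operator, frozen at the vertex. The
model operator is
$$
 \cL w=\bigl\{r^{2m}P^0w,\
 r^{m_{\sigma\mu}}\bigl(B^0_{\sigma\mu}w+
 (T^0_{\sigma\mu}w)\circ\Omega_\sigma\bigr)\big|_\gamma\bigr\}.
$$
It commutes with translations in $\tau$. The formula
$\cL(e^{i\lambda\tau}\varphi(\omega))=e^{i\lambda\tau}\tL(\lambda)\varphi$
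defines an entire operator function, the \emph{pencil}
$$
 \tL(\lambda):\ \tilde E=W^{l+2m}(I)\ \to\
 \tilde F=W^l(I)\times\mathbb C^{4m},
$$
where $W^k$ is the $L_2$ Sobolev space. With respect to $I_1\sqcup I_2$
it is triangular:
$$
 \tL=\begin{pmatrix}\tL_1&\tT\\0&\tL_2\end{pmatrix}.
$$
Here $\tL_1$ is the direct sum of the pencils at the two corners, and
$\tL_2$ is that of the pencils at $g_2$ and $h_2$. The entry $\tT$
contains the nonlocal terms that lead from $g_1$ to $g_2$ and from $h_1$
to $h_2$.

Put $\theta(b)=b+1-l-2m$. Define $\cE_b$ and $\cF_b$ as the spaces of
functions that belong, after multiplication by $e^{\theta(b)\tau}$, to
$$
 W^{l+2m}(I\times\mathbb R)\quad\text{and}\quad
 W^l(I\times\mathbb R)\times\prod_{\gamma,\mu}
 W^{l+2m-m_{\sigma\mu}-1/2}(\mathbb R),
$$
respectively. Let $\tilde w(\lambda)=\int e^{-i\lambda\tau}w\,d\tau$, so
that $\widetilde{\cL w}=\tL\tilde w$. By Plancherel's theorem, the
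squared norm in either space is equivalent, locally uniformly in $b$, to
\begin{equation}\label{ePlanch}
 \int_{\Im\lambda=\theta(b)}\|\tilde w(\lambda)\|_\lambda^2\,d\lambda .
\end{equation}
The norm $\|\cdot\|_\lambda$ is the sum of
$\sum_{j\le k}(1+|\lambda|)^{k-j}\|\varphi\|_{W^j(I)}$ for the component
$\varphi\in W^k(I)$ and of
$(1+|\lambda|)^{l+2m-m_{\sigma\mu}-1/2}|c|$ for each scalar
component~$c$.

Let $\eta(r)$ be a real smooth function equal to $1$ near $r=0$. Take its
support so small that the geometry of $G$ agrees with that of $K$ on the
supports of $\eta(r)$ and of all $\eta(r/\beta_\gamma)$. Cutting off near
the four points gives the operators
$$
 Ju=\eta u,\qquad
 \Pi\bff=\{\eta r^{2m}f,\ \eta r^{m_{\sigma\mu}}f_{\sigma\mu}\}.
$$
In the variables $(\omega,\tau)$ the weighted norms become those of
$\cE_b$ and $\cF_b$~\cite{Kon}. Thus $J:E_b\to\cE_b$ and
$\Pi:F_b\to\cF_b$ are bounded. Since the weight matters only near $\cK$,
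a function $u\in E_a$ belongs to $E_{a_1}$ if and only if
$Ju\in\cE_{a_1}$. The same holds for $F_a$ and $\Pi$.

\medskip
{\bf III.} We need three lemmas about these operators.

\begin{lemma}\label{lR}
For every $b$, the operator $R=\cL J-\Pi\bL$ is bounded from $E_b$ to
$\cF_{b-1}$. Its values vanish for $\tau>\tau_0$, with $\tau_0$ fixed.
In particular, $R:E_a\to\cF_{a_1}$ is bounded.
\end{lemma}

\begin{proof}
Let $T=T_{\sigma\mu}$ and $n=m_{\sigma\mu}$. The contribution of $T$ to
$Ru$ is $r^n(Qu)\circ\Omega_\sigma|_\gamma$, where
$$
 Qu=T^0(\eta u)-\eta(r/\beta)\,Tu .
$$
The operator $Q$ has order at most $n$ and smooth compactly supported
coefficients, and its coefficients of order $n$ vanish at the vertex.
Near the vertex, a derivative of order less than $n$ maps $H_b^k$ into
$H_{b-1}^{k-n}$, and a smooth factor vanishing at the vertex maps $H_b^j$
into $H_{b-1}^j$. Both facts are immediate from the definition of the
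norm. So $Q:H_b^{l+2m}\to H_{b-1}^{l+2m-n}$ is bounded, and we take the
trace. The terms $B_{\sigma\mu}$ and $P$ are treated in the same way,
with $\beta=1$. The last assertion follows from $a-1\le a_1$.
\end{proof}

\begin{lemma}\label{lLocal}
For each $\xi\in C_0^\infty(\bar G\setminus\cK)$ there is $\xi'$ in the
same class such that, for $u$ locally in $W^{l+2m}$,
$$
 \|\xi u\|_{E_a}\le C\bigl(\|\xi'\bL u\|_{F_a}+\|\xi'u\|_{L_2}\bigr).
$$
The same holds for $\cL$, $\cE_a$, $\cF_a$, with
$\xi(\tau),\xi'(\tau)\in C_0^\infty(\mathbb R)$.
\end{lemma}

\begin{proof}
The classical local estimate~\cite{ADN} bounds $\|\xi u\|_{W^{l+2m}}$ by
the norms of $Pu$ in $W^l$, of $B_{\sigma\mu}u|_{\Upsilon_\sigma}$ in
$W^{l+2m-m_{\sigma\mu}-1/2}$, and of $u$ in $L_2$, all taken over a small
neighborhood of $\operatorname{supp}\xi$. It remains to bound the
nonlocal terms. On a compact part of $\Upsilon_\sigma$ they involve $u$
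only near a compact subset of $G\setminus\cK$. So they are bounded by the
trace theorem and the same estimate, now without boundary terms. The
argument applies to $\cL$, because the arms are mapped into the interior
of $K$.
\end{proof}

\begin{lemma}\label{lPencil}
The operators $\tL(\lambda)$, $\tL_1(\lambda)$, $\tL_2(\lambda)$ are
Fredholm of index zero, and their inverses are meromorphic. In any
horizontal strip of finite width, $\tL(\lambda)$ is invertible for large
$|\Re\lambda|$, and then
$\|\varphi\|_\lambda\le C\|\tL(\lambda)\varphi\|_\lambda$.
\end{lemma}

\begin{proof}
Up to a compact operator, each of the three is multiplication of
$\partial_\omega^{2m}$ by a nonvanishing function, supplemented on each
arc by $2m$ zero components. Hence the index is zero. For bounded
$\Im\lambda$, Lemma~\ref{lLocal} applied to $e^{i\lambda\tau}\varphi$
gives
$$
 \|\varphi\|_\lambda\le
 C\bigl(\|\tL(\lambda)\varphi\|_\lambda+\|\varphi\|_{L_2}\bigr).
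$$
For large $|\lambda|$ the left side absorbs the last term. Then
$\tL(\lambda)$ is injective, hence invertible, and so are its diagonal
blocks. Meromorphy follows from the analytic Fredholm theorem~\cite{GS}.
\end{proof}

Thus the eigenvalues of $\tL$ are those of $\tL_1$ and $\tL_2$, and each
strip contains finitely many of them.

\section{Asymptotics of solutions}\label{s3}

{\bf I.} From now on we assume the following.

\begin{condition}\label{cLines}
No eigenvalue of $\tL_1$ or $\tL_2$ lies on the boundary of the strip
$\Sigma=\{\theta(a_1)<\Im\lambda<\theta(a)\}$.
\end{condition}

A \emph{polar part} is a finite sum of terms
$(\lambda-\lambda_0)^{-k-1}\varphi$ with $k\ge0$. The symbol $\Res$
denotes the sum of the residues at the poles of the polar parts involved.
For an $\tilde E$-valued polar part $\Phi$ put
$$
 u_\Phi=\Res e^{i\lambda\tau}\Phi(\lambda).
$$
The term above contributes $r^{i\lambda_0}(i\ln r)^k\varphi/k!$. Since
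$\cL u_\Phi=\Res e^{i\lambda\tau}\tL\Phi$, we have $\cL u_\Phi=0$ exactly
when $\tL\Phi$ has no poles. Let $\cS$ be the space of such $\Phi$ with
all poles in $\Sigma$. For $\Phi\in\cS$ we regard $U_\Phi=\eta u_\Phi$ as
a function on $G$. It belongs to $E_a$. Finally, put
$$
 \mathcal D=\{u\in E_a:\ \bL u\in F_{a_1}\}.
$$

\begin{theorem}\label{tAsymp}
For each $u\in\mathcal D$ there is a unique $\Phi_u\in\cS$ such that
$\widetilde{Ju}-i\Phi_u$ extends holomorphically to the half-plane
$\Im\lambda>\theta(a_1)$. The linear map $u\mapsto\Phi_u$ has kernel
$E_{a_1}$. For each $\Phi\in\cS$, the function $U_\Phi$ belongs to
$\mathcal D$ and is mapped to $\Phi$. Consequently,
$u-U_{\Phi_u}\in E_{a_1}$.
\end{theorem}

\begin{proof}
1) Put $w=Ju$ and $z=\cL w=\Pi\bL u+Ru$. Then $z\in\cF_{a_1}$ by
Lemma~\ref{lR}. Both functions vanish for large $\tau$. So $\tilde w$ is
holomorphic for $\Im\lambda>\theta(a)$, and $\tilde z$ for
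$\Im\lambda>\theta(a_1)$. The formula $\tilde w=\tL^{-1}\tilde z$
continues $\tilde w$ to the larger half-plane, with finitely many poles,
all in $\Sigma$. Let $i\Phi_u$ be the sum of its principal parts. Since
$\tL\tilde w$ is holomorphic, $\Phi_u\in\cS$.

2) If $u\in E_{a_1}$, then $\tilde w$ has no poles, so $\Phi_u=0$.
Conversely, let $\Phi_u=0$. For $a_1<b\le a+1$ the integrals
\eqref{ePlanch} of $\tilde z$ are uniformly bounded, because $z$ vanishes
for large $\tau$. The same is then true for $\tilde w$: use
Lemma~\ref{lPencil} outside fixed small discs around the eigenvalues, and
the holomorphy of $\tilde w$ inside them. By the Paley--Wiener theorem
for a strip~\cite[Chapter~I]{PW}, the inverse transform of $\tilde w$ is
the same along all these lines, so it is $w$. Hence $\|w\|_{\cE_b}\le C$
for $a_1<b\le a$. Letting $b\to a_1$ and using Fatou's lemma, we get
$w\in\cE_{a_1}$, that is, $u\in E_{a_1}$.

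3) The function $JU_\Phi=\eta^2u_\Phi$ equals $u_\Phi$ near
$\tau=-\infty$ and vanishes near $\tau=+\infty$. So $\cL JU_\Phi$ has
compact support in $\tau$. By Lemma~\ref{lR}, $\Pi\bL U_\Phi\in\cF_{a_1}$,
and therefore $U_\Phi\in\mathcal D$. For $\Im\lambda>\Im\lambda_0$,
$$
 \int_{-\infty}^0e^{i(\lambda_0-\lambda)\tau}\frac{(i\tau)^k}{k!}\,d\tau
 =\frac{i}{(\lambda-\lambda_0)^{k+1}} .
$$
Thus $\widetilde{JU_\Phi}-i\Phi$ is entire.
\end{proof}

{\bf II.} We now choose a basis of $\cS$. Consider the pencil at one
point of $\cK$ and an eigenvalue $\lambda_0\in\Sigma$ of it. Fix a
canonical system of Jordan chains
$\varphi^{(0,\zeta)},\dots,\varphi^{(\varkappa_\zeta-1,\zeta)}$, where
$\zeta$ numbers the chains. We use two facts about holomorphic Fredholm
operator functions (\cite{GS}, \cite[Chapter~1]{NP}). First, the inverse
has a pole of order $\max\varkappa_\zeta$ at $\lambda_0$. Second, the
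functions
\begin{equation}\label{eChain}
 \Phi^{(k,\zeta)}=\sum_{q=0}^k(\lambda-\lambda_0)^{q-k-1}
 \varphi^{(q,\zeta)},\qquad 0\le k<\varkappa_\zeta,
\end{equation}
are a basis of those polar parts at $\lambda_0$ whose image under the
pencil has no pole.

List the functions~\eqref{eChain} for all points and all eigenvalues in
$\Sigma$ as $\Phi^0_1,\dots,\Phi^0_\varkappa$. Let the first $l_2$ of
them belong to the interior points and the others to the corners. Put
$$
 \Phi_t=(\Phi_t',\Phi_t^0)\quad(t\le l_2),\qquad
 \Phi_t=(\Phi_t^0,0)\quad(t>l_2).
$$
Here $\Phi_t'$ is any polar part at the pole of $\Phi_t^0$ for which
$\Phi_t\in\cS$. One choice is the principal part of
$-\tL_1^{-1}\tT\Phi_t^0$ at that pole; we call it the \emph{standard}
choice.

The $\Phi_t$ form a basis of $\cS$. Indeed, the second component of an
element of $\cS$ is a unique combination of the $\Phi_t^0$ with
$t\le l_2$. After the same combination of the $\Phi_t$ is subtracted,
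what remains is a unique combination of the $\Phi_t$ with $t>l_2$. Put
$\cU_t=U_{\Phi_t}$. By Theorem~\ref{tAsymp}, each $u\in\mathcal D$ has a
unique expansion
\begin{equation}\label{eExp}
 u\equiv\sum_{t=1}^{\varkappa}c_t\,\cU_t\pmod{E_{a_1}},
 \qquad\text{and then}\quad \Phi_u=\sum_{t=1}^\varkappa c_t\Phi_t .
\end{equation}

The polar part~\eqref{eChain} corresponds to the power solution
$$
 r^{i\lambda_0}\sum_{q=0}^k\frac{(i\ln r)^q}{q!}\,\varphi^{(k-q,\zeta)},
$$
which is denoted in~\cite{Gur} by $u_\nu^{(k,\zeta)}$ at the point
$g_\nu$. The polar part $\Phi_t'$ corresponds to the particular solution
$u_{12}^{(k,\zeta)}$ of that paper. For the standard choice, its degree
in $\ln r$ is at most $k$ plus the length of the longest chain of the
corner pencil at $\lambda_0$. So~\eqref{eExp} is the expansion
of~\cite[Section~3]{Gur}.

\section{Range and index of the nonlocal operator}\label{s4}

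\begin{lemma}\label{lRange}
The operator $\bL_a$ has closed range and finite-dimensional kernel.
\end{lemma}

\begin{proof}
Lemma~\ref{lPencil}, Condition~\ref{cLines} and~\eqref{ePlanch} give
$\|Ju\|_{\cE_a}\le C\|\cL Ju\|_{\cF_a}$. By Lemma~\ref{lR} with $b=a+1$,
$$
 \|Ju\|_{\cE_a}\le C\bigl(\|\bL u\|_{F_a}+\|u\|_{E_{a+1}}\bigr).
$$
Let $\xi\in C_0^\infty(\bar G\setminus\cK)$ equal $1$ for
$\rho\ge\delta$, with $\delta$ small. Then
$$
 \|u\|_{E_a}\le C\|Ju\|_{\cE_a}+\|\xi u\|_{E_a},\qquad
 \|u\|_{E_{a+1}}\le\delta\|u\|_{E_a}+C\|\xi u\|_{E_a},
$$
with $C$ independent of $\delta$. For small $\delta$ these inequalities
and Lemma~\ref{lLocal} yield
$\|u\|_{E_a}\le C(\|\bL u\|_{F_a}+\|\xi'u\|_{L_2})$. The map
$u\mapsto\xi'u$ is compact from $E_a$ to $L_2$, and Peetre's lemma
\cite[Chapter~2, Section~5]{LM} gives the assertion.
\end{proof}

The range of $\bL_a$ also has finite codimension. We take this from
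Skubachevskii \cite[Theorem~3.4]{Sk86}, \cite{Sk91}, as is done
in~\cite{Gur}. We use it only in Theorems~\ref{tIndex} and~\ref{tAdj}.

\begin{theorem}\label{tIndex}
$\ind\bL_a=\ind\bL_{a_1}+\varkappa$.
\end{theorem}

\begin{proof}
The map $\bL:\mathcal D\to F_{a_1}$ has the same kernel as $\bL_a$. The
dense subspace $F_{a_1}$ projects onto the finite-dimensional space
$F_a/\bL E_a$, so
\begin{equation}\label{eCoker}
 F_{a_1}/\bL\mathcal D\cong F_a/\bL E_a .
\end{equation}
Hence this map has index $\ind\bL_a$. By~\eqref{eExp}, $\bL_{a_1}$ is its
restriction to a subspace of codimension $\varkappa$.
\end{proof}

\section{Singular solutions of the adjoint problem}\label{s5}

{\bf I.} Put $\tL^*(\lambda)=\tL(\bar\lambda)^*$. Let $\cS^*$ consist of
the $\tilde F^*$-valued polar parts $\Psi$ whose poles are conjugate to
points of $\Sigma$ and for which $\tL^*\Psi$ has no poles. For
$\Phi\in\cS$ and $\Psi\in\cS^*$ put
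$$
 [\Phi,\Psi]=\Res\langle\tL(\lambda)\Phi(\lambda),\Psi(\bar\lambda)\rangle,
 \qquad v_\Psi=\Res e^{i\lambda\tau}\Psi(\lambda).
$$
If $z\in\cF_{a_1}$ vanishes for $\tau>\tau_0$, then
\begin{equation}\label{ePair}
 \langle z,v_\Psi\rangle:=\int\langle z(\tau),v_\Psi(\tau)\rangle\,d\tau
 =\Res\langle\tilde z(\lambda),\Psi(\bar\lambda)\rangle .
\end{equation}
Indeed, for a term $(\lambda-\bar\lambda_0)^{-k-1}\psi$ of $\Psi$ both
sides equal $\langle\tilde z^{(k)}(\lambda_0),\psi\rangle/k!$. Since
$\Im\lambda_0>\theta(a_1)$, the integral converges and is at most
$C\|z\|_{\cF_{a_1}}$ in absolute value. Taking $z=\cL w$ with $w$ of
compact support, we see that the requirement on $\tL^*\Psi$ says that
$v_\Psi$ solves the homogeneous adjoint model problem.

Define $V_\Psi\in F_{a_1}^*$ by
$\langle\bff,V_\Psi\rangle=\langle\Pi\bff,v_\Psi\rangle$. In terms of the
measures $dy$ and $dr$, this is $v_\Psi$ multiplied by $\eta r^{2m-2}$ in
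the domain and by $\eta r^{m_{\sigma\mu}-1}$ on the arms.

Now let $u\in\mathcal D$, and apply~\eqref{ePair} to
$z=\cL Ju=\Pi\bL u+Ru$. By Theorem~\ref{tAsymp},
$\tilde z=\tL(i\Phi_u+\chi)$ with $\chi$ holomorphic in $\Sigma$. The
term $\chi$ gives no residue, since
\begin{equation}\label{eHol}
 \langle\tL(\lambda)\chi(\lambda),\Psi(\bar\lambda)\rangle
 =\langle\chi(\lambda),(\tL^*\Psi)(\bar\lambda)\rangle
\end{equation}
is holomorphic wherever $\chi$ is. We obtain the basic identity
\begin{equation}\label{eKey}
 [\Phi_u,\Psi]=\langle\bL u,iV_\Psi\rangle+\langle Ru,iv_\Psi\rangle,
 \qquad u\in\mathcal D .
\end{equation}
By Lemma~\ref{lR}, its last term is defined and continuous on all of
$E_a$.

\begin{theorem}\label{tDual}
Let $\Psi\in\cS^*$. If $\cY\in F_{a_1}^*$ satisfies
\begin{equation}\label{eY}
 \bL^*\cY=0,\qquad \cY\equiv V_\Psi\pmod{F_a^*},
\end{equation}
then $\langle\bL u,i\cY\rangle=[\Phi_u,\Psi]$ for all $u\in\mathcal D$.
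Such a $\cY$ exists if and only if $[\Phi_u,\Psi]=0$ for all
$u\in\ker\bL_a$.
\end{theorem}

\begin{proof}
Write $\cY=V_\Psi+Z$ with $Z\in F_a^*$. By~\eqref{eKey}, for
$u\in\mathcal D$,
\begin{equation}\label{eDiff}
 \langle\bL u,i\cY\rangle-[\Phi_u,\Psi]
 =\langle\bL u,iZ\rangle-\langle Ru,iv_\Psi\rangle .
\end{equation}
The right side is continuous on $E_a$. On the dense subspace $E_{a_1}$ we
have $\Phi_u=0$, and the left side is $\langle u,i\bL^*\cY\rangle$. Hence
$\bL^*\cY=0$ if and only if the right side vanishes on all of $E_a$. This
proves the first assertion.

By Lemma~\ref{lRange} and the closed range theorem, a $Z$ for which the
right side vanishes exists if and only if $\langle Ru,iv_\Psi\rangle=0$
on $\ker\bL_a$. On this kernel
$\langle Ru,iv_\Psi\rangle=[\Phi_u,\Psi]$, again by~\eqref{eKey}.
\end{proof}

{\bf II.} Return to the chains in~\eqref{eChain}, and write $\tL_\circ$
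for the pencil at the point in question. By the theorem of Keldysh
(\cite{GS}, \cite[Chapter~1]{NP}), $\tL_\circ^*$ has at $\bar\lambda_0$ a
canonical system of chains $\psi^{(j,\zeta)}$, of the same lengths, such
that
\begin{equation}\label{eBiorth}
 \sum_{j=0}^n\sum_{q=0}^k
 \frac{\langle\partial_\lambda^{\,n+k+1-j-q}\tL_\circ(\lambda_0)
 \varphi^{(q,\xi)},\psi^{(j,\zeta)}\rangle}{(n+k+1-j-q)!}
 =\delta_{\xi\zeta}\,\delta_{\varkappa_\xi-k-1,\,n}
\end{equation}
for $0\le k<\varkappa_\xi$ and $0\le n<\varkappa_\zeta$. This is the
normalization used in~\cite{Gur}. Put
$$
 \Psi^{(n,\zeta)}=\sum_{j=0}^n(\lambda-\bar\lambda_0)^{j-n-1}
 \psi^{(j,\zeta)} .
$$
If $\Phi_t^0=\Phi^{(k,\zeta)}$, let
$\Psi_t^0=\Psi^{(\varkappa_\zeta-k-1,\zeta)}$. Define
$$
 \Psi_t=(0,\Psi_t^0)\quad(t\le l_2),\qquad
 \Psi_t=(\Psi_t^0,\Psi_t')\quad(t>l_2).
$$
Here $\Psi_t'$ is any polar part at the pole of $\Psi_t^0$ for which
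$\Psi_t\in\cS^*$. The standard choice is the principal part of
$-(\tL_2^*)^{-1}\tT^*\Psi_t^0$ at that pole. Put $\cV_t=V_{\Psi_t}$.
These are the functionals $\cV_t$ of~\cite{Gur}, where the function
corresponding to $\Psi_t'$ is called $v_{21}$.

\begin{lemma}\label{lGram}
We have $[\Phi_s,\Psi_t]=\delta_{st}$ unless $s\le l_2<t$. If $\Phi_s$
and $\Psi_t$ belong to different eigenvalues, then $[\Phi_s,\Psi_t]=0$.
\end{lemma}

\begin{proof}
The function $\langle\tL\Phi_s(\lambda),\Psi_t(\bar\lambda)\rangle$ is
holomorphic wherever $\Psi_t(\bar\lambda)$ is. By~\eqref{eHol} it is also
holomorphic wherever $\Phi_s$ is. This gives the second assertion.

If $s>l_2$, then $\tL\Phi_s=(\tL_1\Phi_s^0,0)$. If $t\le l_2$, then
$\Psi_t=(0,\Psi_t^0)$. So the bracket vanishes when both inequalities
hold. When exactly one holds, it equals
$\Res\langle\tL_\nu\Phi_s^0(\lambda),\Psi_t^0(\bar\lambda)\rangle$, with
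$\nu=1$ or $\nu=2$, respectively. This is zero for different points of
$\cK$ or different eigenvalues. Otherwise, Taylor expansion of the pencil
at $\lambda_0$ shows that it is the left side of~\eqref{eBiorth}.
\end{proof}

{\bf III.} The adjoint asymptotics of~\cite[Section~5]{Gur} is now a
corollary.

\begin{theorem}\label{tAdj}
If $\cY\in F_{a_1}^*$ and $H=\bL^*\cY\in E_a^*$, then $\cY$ is a linear
combination of $\cV_1,\dots,\cV_\varkappa$ modulo $F_a^*$.
\end{theorem}

\begin{proof}
The functional $\langle\bL u,i\cY\rangle-\langle u,iH\rangle$ on
$\mathcal D$ vanishes on $E_{a_1}$. The matrix $[\Phi_s,\Psi_t]$ is
invertible by Lemma~\ref{lGram}, so this functional is $[\Phi_u,\Psi]$
for some combination $\Psi$ of the $\Psi_t$. By~\eqref{eKey},
$$
 \langle\bL u,\cY-V_\Psi\rangle=\langle u,H\rangle+\langle Ru,v_\Psi\rangle,
 \qquad u\in\mathcal D .
$$
The right side is continuous on $E_a$ and vanishes on $\ker\bL_a$. So it
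is $\langle\bL u,Z\rangle$ for some $Z\in F_a^*$. Then $\cY-V_\Psi-Z$
annihilates $\bL\mathcal D$, and it belongs to $F_a^*$
by~\eqref{eCoker}.
\end{proof}

\section{Calculation of the coefficients}\label{s6}

{\bf I.} Define the coupling matrix by
$$
 A_{ts}=[\Phi_s,\Psi_t],\qquad s\le l_2<t .
$$
By Lemma~\ref{lGram}, $A_{ts}=0$ if the two eigenvalues differ.

\begin{theorem}\label{tMain}
Let $0<a-a_1\le1$, and let Condition~\ref{cLines} hold. Suppose that
every solution in $E_a$ of the homogeneous problem belongs to $E_{a_1}$.
Then there are $\cY_1,\dots,\cY_\varkappa\in F_{a_1}^*$ with
$$
 \bL^*\cY_t=0,\qquad \cY_t\equiv\cV_t\pmod{F_a^*}.
$$
For any such $\cY_t$ we have $A_{ts}=\langle\bL\cU_s,i\cY_t\rangle$.
Moreover, if $u\in E_a$ solves~\eqref{eProblem} with $\bff\in F_{a_1}$,
then $u\equiv\sum_tc_t\,\cU_t\pmod{E_{a_1}}$, where
\begin{align}
 c_t&=\langle\bff,\,i\cY_t\rangle, && t\le l_2,\label{eC2}\\
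 c_t&=\Bigl\langle\bff,\ i\cY_t-i\sum_{s\le l_2}\overline{A_{ts}}\,\cY_s
 \Bigr\rangle, && t>l_2.\label{eC1}
\end{align}
\end{theorem}

\begin{proof}
By hypothesis $\Phi_u=0$ on $\ker\bL_a$. So the $\cY_t$ exist, by
Theorem~\ref{tDual}. The same theorem and~\eqref{eExp} give
\begin{equation}\label{eSystem}
 \langle\bL u,i\cY_t\rangle=\sum_{s=1}^\varkappa c_s[\Phi_s,\Psi_t],
 \qquad u\in\mathcal D .
\end{equation}
Taking $u=\cU_s$ gives the expression for $A_{ts}$. By
Lemma~\ref{lGram}, the sum in~\eqref{eSystem} is $c_t$ for $t\le l_2$,
and $c_t+\sum_{s\le l_2}A_{ts}c_s$ for $t>l_2$. This proves~\eqref{eC2}
and~\eqref{eC1}.
\end{proof}

{\bf II.} We compare this with the statement in~\cite{Gur}.

\begin{remark}
In~\cite[Section~6]{Gur} the matrix $A_{12}$ is defined as a limit, and
its entries are shown to equal $\langle\bL\cU_s,i\cY_t\rangle$. So it is
the matrix $(A_{ts})$. The bar in~\eqref{eC1} appears when $A_{ts}$ is
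moved into the antilinear argument. It is missing from the final formula
in~\cite{Gur}, although the identity that precedes that formula agrees
with~\eqref{eSystem}.
\end{remark}

\begin{remark}
For the standard choices of $\Phi_s'$ and $\Psi_t'$, and a common
eigenvalue $\lambda_0$,
\begin{equation}\label{eA}
 A_{ts}=-\Res_{\lambda=\lambda_0}
 \langle\tT(\lambda)\Phi_s^0(\lambda),\Psi_t^0(\bar\lambda)\rangle .
\end{equation}
Indeed, the first component of $\tL\Phi_s$ is $\tL_1\chi$ with $\chi$
holomorphic at $\lambda_0$, so it gives no residue. The second component
$\tL_2\Phi_s^0$ is holomorphic, so in the pairing with it we may replace
$\Psi_t'$ by $-(\tL_2^*)^{-1}\tT^*\Psi_t^0$.
\end{remark}

\begin{remark}\label{rVoid}
To shorten the exposition, \cite{Gur} assumes that $\Sigma$ contains one
eigenvalue at each of $g_1,g_2$ and none at $h_1,h_2$.
Theorem~\ref{tMain} includes this case. Read literally, however, the case
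cannot occur, because the spectrum at an interior point is always
$i\mathbb Z$. To see this, note that $(y_1+\kappa y_2)^k$ solves $P^0u=0$
off the origin if $P^0(1,\kappa)=0$ and $k\in\mathbb Z$. Conversely, a
solution homogeneous of non-integer degree extends to a homogeneous
distribution solving $P^0u=0$ in $\mathbb R^2$
\cite[Theorem~3.2.3]{Hor}. It is then smooth, and hence zero. So $h_2$
contributes whenever $g_2$ does. This is why we have kept all four
points.
\end{remark}

\begin{remark}
Suppose that $\{\Phi_u:u\in\ker\bL_a\}$ has dimension $d>0$, a case left
aside in~\cite{Gur}. Theorem~\ref{tDual} still applies to the
$(\varkappa-d)$-dimensional space of combinations of the $\Psi_t$ that
annihilate this set. The resulting equations determine the $c_t$ up to
the coefficients of a solution of the homogeneous problem.
\end{remark}

\section{Example}\label{s7}

Let $l=0$, $P=\Delta$ and $\alpha\in\mathbb C$, and take the conditions
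$$
 u+\alpha\,u\circ\Omega_1=f_1\ \text{ on }\Upsilon_1,\qquad
 u=f_2\ \text{ on }\Upsilon_2 .
$$
Suppose that the angle at $g_1$ is $0<\omega<\pi$, with $\Upsilon_1$ on
the ray $\omega=0$. Let $\Omega_1$ send this ray to the ray $\omega=0$ at
$g_2$, multiplying $r$ by $\beta$. Take $a_1<0<a$ and assume the
hypotheses of Theorem~\ref{tMain}. The pencil is the direct sum of a part
for $g_1,g_2$ and a part for $h_1,h_2$. The entries of the first part are
\begin{gather*}
 \tL_1\varphi=\{\varphi''-\lambda^2\varphi,\ \varphi(0),\ \varphi(\pi)\},
 \qquad \tL_2\varphi=\varphi''-\lambda^2\varphi,\\
 \tT\varphi=\{0,\ \alpha\beta^{i\lambda}\varphi(0),\ 0\}.
\end{gather*}
Its only eigenvalue in $\Sigma$ is $-i$. The eigenvectors are
$\cos\omega$ and $\sin\omega$ at $g_2$, and $\sin\omega$ at $g_1$; there
are no associated vectors. Give them the numbers $1$, $2$ and $t$. Then
$\tT\Phi_2^0=0$, and
$$
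 \Phi_1^0=\frac{\cos\omega}{\lambda+i},\qquad
 \Psi_t^0=\frac{i}{\pi}\,\frac{\{\sin\omega,\,-1,\,-1\}}{\lambda-i}.
$$
The standard $\Phi_1'$ is the principal part at $-i$ of
$$
 -\frac{\alpha\beta^{i\lambda}\sinh\lambda(\pi-\omega)}
 {(\lambda+i)\sinh\lambda\pi}.
$$
Hence, modulo $H^2_{a_1}$, we have
$u\equiv c_1r\cos\omega+c_2r\sin\omega$ near $g_2$, and
$$
 u\equiv c_t\,r\sin\omega+c_1\frac{\alpha\beta r}{\pi}
 \bigl(\ln(\beta r)\sin\omega+(\omega-\pi)\cos\omega\bigr)
$$
near $g_1$. Formula~\eqref{eA} gives $A_{t2}=0$ and
$$
 A_{t1}=-\Res_{\lambda=-i}\frac{i\alpha\beta^{i\lambda}}{\pi(\lambda+i)^2}
 =\frac{\alpha\beta\ln\beta}{\pi}.
$$
Therefore
$$
 c_1=\langle\bff,i\cY_1\rangle,\qquad
 c_2=\langle\bff,i\cY_2\rangle,\qquad
 c_t=\langle\bff,i\cY_t\rangle-\frac{\alpha\beta\ln\beta}{\pi}\,c_1 .
$$

\end{document}
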